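\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\p}{{\mathbb P}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\piii}{{{\mathbb P}^3}}
\newcommand{\sco}{\mathscr{O}}
\newcommand{\sci}{\mathscr{I}}
\newcommand{\scd}{\mathscr{D}}
\newcommand{\scl}{\mathscr{L}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\wX}{\widetilde{X}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\case}[2]{\par\vskip2mm\noindent{\bf #1}\quad\emph{#2}\par
\nopagebreak\vskip2mm\noindent}

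\begin{document}

\title[Cubic surfaces and vector bundles]{Linear systems on cubic surfaces
and globally generated vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Anghel, Coand\u{a} and Manolache classified the globally generated vector
bundles $E$ on the projective 3-space for which $c_1 \geq 4$ and $E(-c_1+3)$
is the first twist having a non-zero global section. Their proof determines,
case by case, the monads of the locally Cohen-Macaulay space curves cut out
by cubics. We give a short proof of the full theorem which needs no
classification of such curves. We encode $E$ by a line bundle on a cubic
surface. If this line bundle has no base points then $E$ splits off
$\sco(c_1-3)$. If it has base points, a Zariski decomposition and three
intersection numbers produce the list of exceptions.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

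Globally generated vector bundles on projective spaces have been classified
by Sierra and Ugaglia \cite{su} for $c_1 \leq 2$, by Anghel and Manolache
\cite{am} and by Sierra and Ugaglia \cite{su2} for $c_1 = 3$, and by Anghel,
Coand\u{a} and Manolache \cite{acm1} for $c_1 = 4$. Chiodera and Ellia
\cite{ce} treated rank 2 bundles with $c_1 \leq 5$. As observed by Sierra and
Ugaglia, one loses nothing in these problems by assuming that
$\tH^0(E^\vee) = \tH^1(E^\vee) = 0$.

A natural first step is to deal with the bundles for which a very negative
twist has a section. On $\piii$, the case where $E(-c_1+3)$ is the first twist
with a section is the main theorem of Anghel, Coand\u{a} and Manolache
\cite{acm2}. They attach to $E$ a locally Cohen-Macaulay curve $Z$ with
$\sci_Z(3)$ globally generated and find all the possible monads of $\sci_Z$.
This requires liaison, the description of several families of stable reflexive
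sheaves, and explicit equations for nonreduced curves of degree at most 4. The
same authors later gave a separate short proof of the special case $c_1 = 5$,
$c_2 \leq 12$, in \cite[Prop.~A.1]{acm3}. We know of no other proof of the
whole theorem.

We work with a surface instead of a curve. Let $r$ be the rank of $E$ and put
$a = c_1 - 3$. A non-zero section $\sigma$ of $E(-a)$ and $r-1$ general
sections of $E$ are dependent along a cubic surface $X$, and one gets an exact
sequence
\[
0 \lra E^\vee \lra \sco_\p(-a) \oplus (r-1)\sco_\p \lra \scd \lra 0
\]
with $\scd$ a line bundle on $X$. The vanishing of $\tH^0(E^\vee)$ and
$\tH^1(E^\vee)$ means that the $r-1$ sections of $\scd$ occurring here form a
basis of $\tH^0(\scd)$. Consequently, the zero scheme $W$ of $\sigma$ is the
base scheme of a \emph{complete} linear system on $X$.

Section~\ref{S:cubic} studies this linear system. When $W \neq \emptyset$, the
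Hodge index theorem controls both the singularities of $X$ and the fixed part
of the system. Global generation then leaves two possibilities: either $E$ has
rank 2 and $\deg W \leq 3$, or $W$ is a line and the moving curves are conics,
twisted cubics or elliptic quartics. In Section~\ref{S:ggvb} we translate this
back to $E$ and obtain the following statement, which is
\cite[Thm.~0.1]{acm2}.

\begin{thm}[Anghel, Coand\u{a}, Manolache]\label{T:main}
Consider a globally generated vector bundle $E$ on $\piii$ satisfying
\[
c_1 \geq 4,\quad \tH^0(E^\vee) = \tH^1(E^\vee) = 0,\quad
\tH^0(E(-c_1+2)) = 0,\quad \tH^0(E(-c_1+3)) \neq 0\, .
\]
Then, in suitable homogeneous coordinates, $E$ is isomorphic to one of the
following bundles:
\begin{enumerate}
\item[(i)] $\sco_\p(c_1-3) \oplus F$, with $F$ globally generated and
$c_1(F) = 3$;
\item[(ii)] $F(2)$, with $F$ a nullcorrelation bundle or a $2$-instanton;
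\item[(iii)] the kernel of
$(x_0, x_1, x_2, x_3^2) : 3\sco_\p(2) \oplus \sco_\p(1) \ra \sco_\p(3)$;
\item[(iv)] the kernel of $(x_0, x_1, x_2^2, x_2x_3, x_3^2) :
2\sco_\p(2) \oplus 3\sco_\p(1) \ra \sco_\p(3)$;
\item[(v)] the cohomology of the monad
\[
\sco_\p(-1) \xra{\binom{s}{u}} 2\sco_\p(2) \oplus 2\sco_\p(1) \oplus 4\sco_\p
\xra{(p,\, 0)} \sco_\p(3)\, ,
\]
where $p = (x_0, x_1, x_2^2, x_3^2)$, $s = (0, 0, -x_3^2, x_2^2)^{\mathrm t}$
is the Koszul relation between the two quadrics, and
$u = (x_0, x_1, x_2, x_3)^{\mathrm t}$;
\item[(vi)] $F(3)$, with $F$ stable of rank $2$, $c_1(F) = -1$, $c_2(F) = 2$;
\item[(vii)] $F(3)$, with $F$ strictly semistable of rank $2$, $c_1(F) = 0$,
$c_2(F) = 3$.
\end{enumerate}
One has $c_1 = 4$ in \emph{(ii)--(v)}, $c_1 = 5$ in \emph{(vi)} and $c_1 = 6$
in \emph{(vii)}.
\end{thm}

The proof uses no result from \cite{acm1}, \cite{acm2} or \cite{acm3}, and no
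classification of globally generated bundles with smaller $c_1$. Besides
textbook material, it quotes three general facts, each stated where it is
needed: Bertini's theorem for degeneracy loci, the nature of the singularities
of a normal cubic surface, and the absence of base points for nef classes on
its resolution.

Several of the ideas are not new. The correspondence between square matrices
and line bundles on their determinantal hypersurfaces is classical (see
Beauville \cite{b}). Ellia \cite{e} used line bundles on plane curves to
construct globally generated bundles on $\p^2$, and multiple lines on a
nonsingular cubic surface occur in Manolache's treatment \cite{m} of the case
$c_1 = 3$. Lemma~\ref{L:mult} is a statement of a classical kind.
Lemma~\ref{L:zariski} is a Zariski decomposition, modelled on the reduction
step of adjunction theory \cite{sv}. The last step of the proof, namely
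Lemma~\ref{L:monad} and the normal forms (iii)--(v), adapts the arguments of
\cite[Lemma~3.1 and Cases 6--8]{acm2}. We have not compared our method in
detail with the proof of the special case in \cite{acm3}. The contribution of
this paper is the reduction of the whole theorem to Lemma~\ref{L:mult} and
Prop.~\ref{P:system}, which replace Sections 1 and 2 and the appendices of
\cite{acm2}.

\vskip2mm

\noindent
{\bf Notation.}\quad (i) The ground field $k$ is algebraically closed of
characteristic 0. We write $\p$ for $\piii$, $S_t$ for the space of forms of
degree $t$ in $x_0, \ldots , x_3$, and $mF$ for the direct sum of $m$ copies
of a sheaf $F$.

(ii) A \emph{cubic surface} is any effective divisor of degree 3 in $\piii$.

(iii) An $n$-\emph{instanton} is a rank 2 vector bundle $F$ on $\piii$ with
$c_1(F) = 0$, $c_2(F) = n$ and $\tH^0(F) = \tH^1(F(-2)) = 0$. The 1-instantons
are the nullcorrelation bundles (see \cite[Ch.~II, \S 4]{oss}).

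\section{Linear systems on cubic surfaces}\label{S:cubic}

We begin with the systems without base points.

\begin{lemma}\label{L:mult}
If $\scd$ is a globally generated line bundle on a nonsingular cubic surface
$X$ then $\tH^0(\scd(t)) = S_t \cdot \tH^0(\scd)$ for all $t \geq 0$.
\end{lemma}

\begin{proof}
Recall that $S_t \ra \tH^0(\sco_X(t))$ is surjective and that
$\tH^1(\sco_X) = 0$. We may thus assume that $\scd$ is non-trivial. A general
$Z \in |\scd|$ is a nonsingular curve and adjunction gives an exact sequence
\[
0 \lra \sco_X \lra \scd \lra \omega_Z(1) \lra 0\, .
\]
It therefore suffices to show that
$\tH^0(\omega_C(t+1)) = S_t \cdot \tH^0(\omega_C(1))$ for each connected
component $C$ of $Z$. Since $\omega_C(1)$ is globally generated, $C$ is not a
line. A general plane $\{h = 0\}$ cuts $C$ in a set $\Gamma$ of at least two
simple points.

We use induction on $t$, the case $t = 0$ being trivial. The sections of
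$\omega_C(t+1)$ vanishing on $\Gamma$ form the space
$h\tH^0(\omega_C(t))$. So we only have to check that, for $t \geq 1$, the
elements of $S_t \cdot \tH^0(\omega_C(1))$ take arbitrary values on $\Gamma$.
Given $P \in \Gamma$, choose another point $P' \in \Gamma$. By Riemann-Roch,
there is a differential on $C$ with simple poles at $P$ and $P'$ and no other
poles. As a section of $\omega_C(\Gamma) \simeq \omega_C(1)$, it vanishes at
all the points of $\Gamma$ except $P$ and $P'$. Multiply it by a form of
degree $t$ vanishing at $P'$ but not at $P$. The product is non-zero at $P$
and zero on the rest of $\Gamma$.
\end{proof}

For the rest of this section, $X$ is a cubic surface, $\scd$ is a line bundle
on $X$ with $\tH^0(\scd) \neq 0$, $W$ is the base scheme of $|\scd|$, and
$a \geq 1$ is an integer. We make the following hypotheses:
\begin{enumerate}
\item[(H1)] $W \neq \emptyset$, $\dim W \leq 1$ and $\Sing X \subseteq W$;
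\item[(H2)] $\scd(a)$ has a global section $y$ vanishing at no point of $W$;
\item[(H3)] $\scd^{-1}(3)$ is globally generated.
\end{enumerate}
If $\pi : \wX \ra X$ is a desingularization, we denote by $H$, $D$ and
$Y = D + aH$ the classes of the pull-backs of $\sco_X(1)$, $\scd$ and
$\scd(a)$.

\begin{lemma}\label{L:sing}
\emph{(a)} $X$ is reduced and irreducible.

\emph{(b)} On any desingularization of $X$, the class $Y$ is nef and
orthogonal to every curve contained in $\pi^{-1}(W)$. If $B \cdot Y = 0$ and
$B$ is not numerically trivial then $B^2 < 0$.

\emph{(c)} $X$ is rational and has at most rational double points.
\end{lemma}

\begin{proof}
(a) $X$ is reduced by (H1). Suppose that it is the union of a plane $\Pi$ and
a quadric $Q$. The curve $\Pi \cap Q$ is an ample divisor on both $\Pi$ and
$Q$, so it meets every curve on $X$. It lies in $\Sing X \subseteq W$, so $y$
has no zero on it. Hence $y$ has no zero at all and
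$\scd \simeq \sco_X(-a)$. This contradicts $\tH^0(\scd) \neq 0$.

(b) The bundle $\scd(a)$ is generated by $y$ along $W$ and by
$S_a \cdot \tH^0(\scd)$ outside $W$. So $Y$ is nef, and it is trivial on
$\pi^{-1}(W)$. As $D$ is effective,
\[
Y^2 = Y \cdot D + aY \cdot H \geq aY \cdot H \geq 3a^2 > 0\, ,
\]
and the last assertion is the Hodge index theorem.

(c) Suppose that $X$ is singular along a curve. A general plane section of $X$
is an integral plane cubic, which has at most one singular point, a double
point. So this curve is a line, along which $X$ has multiplicity 2. Blow up
$\piii$ along the line and let $B$ be the exceptional divisor. The strict
transform of $X$ has class $3H - 2B$, and on it $B$ has self-intersection
\[
B^2 \cdot (3H - 2B) = 3 \cdot (-1) - 2 \cdot (-2) = 1\, .
\]
The pull-back of $B$ to a desingularization of the strict transform is
supported in $\pi^{-1}(W)$ and has square 1, contrary to (b).

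Thus $X$ is normal. \emph{A normal cubic surface is either a cone over a
nonsingular plane cubic, or a rational surface with at most rational double
points} (\cite{bw}, \cite{hw}). Suppose that $X$ is the cone over $C$. Blowing
up the vertex gives a ruled surface $\rho : \wX \ra C$, with
$\Pic \wX = \z H \oplus \rho^\ast \Pic C$. Both $D$ and $H$ are trivial on the
exceptional curve, which is a section of $\rho$. Hence $D$ is a multiple of
$H$, that is, $\scd \simeq \sco_X(t)$. Since $\tH^0(\scd) \neq 0$ we have
$t \geq 0$, which contradicts $W \neq \emptyset$.
\end{proof}

Let now $\pi : \wX \ra X$ be the minimal desingularization. The surface $\wX$
is rational, its canonical class is $-H$, and $H$ is nef with $H^2 = 3$.
Moreover, $\tH^0(\wX, D) = \tH^0(X, \scd)$, so the base locus of $|D|$ is
$\pi^{-1}(W)$. We recall three standard properties of $\wX$.
\begin{enumerate}
\item[(P1)] An irreducible curve $\Gamma$ with $\Gamma^2 < 0$ is either a
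$(-1)$-curve, with $H \cdot \Gamma = 1$, or a $(-2)$-curve, with
$H \cdot \Gamma = 0$. The $(-2)$-curves are the curves contracted by $\pi$.
\item[(P2)] Every class $B$ satisfies $B^2 \equiv H \cdot B \pmod 2$. If
$H \cdot B \geq 0$ and $B^2 + H \cdot B \geq 0$ then $B$ is effective.
\item[(P3)] If $M$ is nef then $|M|$ has no base points.
\end{enumerate}
Here (P1) is the adjunction formula and (P2) is Riemann-Roch. For (P3) one can
quote Harbourne \cite[Thm.~III.1(a)]{hb}: \emph{on a nonsingular projective
rational surface with effective anticanonical class, a nef class of
anticanonical degree at least $2$ is base point free}. A nef class $M$ with
$H \cdot M \leq 1$ is zero, by parity and the Hodge index theorem.

\begin{lemma}\label{L:zariski}
There are an integer $n \geq 1$, effective divisors $F_1, \ldots , F_n$ on
$\wX$ and a base point free class $M$ such that
\[
|D| = |M| + a(F_1 + \cdots + F_n)
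\]
and $F_i^2 = -1$, $H \cdot F_i = 1$, $M \cdot F_i = 0$, $F_i \cdot F_j = 0$
for $i \neq j$. If $n = 1$ then $X$ is nonsingular and $F_1$ is a line.
\end{lemma}

\begin{proof}
Let $\Phi$ be the set of the classes $e$ with $e^2 = -1$, $H \cdot e = 1$ and
$Y \cdot e = 0$. If $e \neq e'$ belong to $\Phi$ then $(e \pm e')^2 < 0$ by
Lemma~\ref{L:sing}(b), hence $e \cdot e' = 0$. In particular, $\Phi$ is
finite. By (P2), its elements are represented by effective divisors
$F_1, \ldots , F_n$ (possibly $n = 0$, for the moment). Their components are
orthogonal to $Y$, because $Y$ is nef. Put
\[
F = F_1 + \cdots + F_n\, , \qquad M = D - aF = Y - aH - aF\, .
\]
Then $M \cdot F_i = 0 - a + a = 0$.

\case{Claim 1.}{If $\Gamma$ is an irreducible curve with $Y \cdot \Gamma = 0$
then $M \cdot \Gamma = 0$.}
By Lemma~\ref{L:sing}(b), $\Gamma^2 < 0$. If $\Gamma$ is a $(-1)$-curve, its
class belongs to $\Phi$ and we are done. Otherwise $\Gamma$ is a $(-2)$-curve.
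The reflection $B \mapsto B + (B \cdot \Gamma)\Gamma$ is then an isometry of
$\Pic \wX$ fixing $H$ and $Y$. It permutes $\Phi$, hence it fixes the class of
$F$, hence it fixes $M$. This means that $M \cdot \Gamma = 0$.

\case{Claim 2.}{Every $Z \in |D|$ contains $aF$.}
Write $Z - aF = A - B$, with $A$ and $B$ effective and without common
components. The components of $B$ are components of $F$. So $Y \cdot B = 0$
and, by Claim~1,
\[
0 = M \cdot B = A \cdot B - B^2 \geq -B^2\, .
\]
Lemma~\ref{L:sing}(b) gives $B = 0$.

\vskip2mm

Thus $|D| = |M| + aF$. An irreducible curve $\Gamma$ with $M \cdot \Gamma < 0$
would lie in the base locus of $|M|$, hence in $\pi^{-1}(W)$. It would then be
orthogonal to $Y$, contrary to Claim~1. So $M$ is nef and, by (P3), base point
free. It follows that $\pi^{-1}(W)$ is the support of $F$, and $n \geq 1$
because $W \neq \emptyset$.

Finally, let $n = 1$. The divisor $F_1$ has a component $\ell$ with
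$H \cdot \ell = 1$. As $Y \cdot \ell = 0$, this is a $(-1)$-curve whose class
lies in $\Phi$. So $F_1 - \ell$ is effective and linearly equivalent to 0,
that is, $F_1 = \ell$. Then $\pi^{-1}(W) = \ell$ contains no $(-2)$-curve and,
by (H1), $X$ is nonsingular.
\end{proof}

\begin{prop}\label{P:system}
Under the hypotheses \emph{(H1)--(H3)}, one of the following holds:
\begin{enumerate}
\item[(i)] $\h^0(\scd) = 1$ and $W$ is a curve whose degree is divisible by
$a$ and at most $3$;
\item[(ii)] $a = 1$, $X$ is nonsingular, and a general member of $|\scd|$ is
the disjoint union of a line and of a nonsingular curve $C$ which is a conic,
a twisted cubic, or a complete intersection of two quadrics.
\end{enumerate}
\end{prop}

\begin{proof}
Keep the notation of Lemma~\ref{L:zariski} and put $m = H \cdot M$. By (H3),
the class $L = 3H - M - a(F_1 + \cdots + F_n)$ is nef. The class $H - F_1$ has
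square 0 and degree 2, so it is effective by (P2). We get
\begin{align}
0 &\leq L \cdot (H - F_1) = 6 - m - a(n+1)\, , \label{E:first}\\
0 &\leq L^2 = 27 - 6m + M^2 - na(a+6)\, . \label{E:second}
\end{align}
By \eqref{E:first}, $m \leq 4$. Since $(H + F_1)^2 = 4$ and
$(H + F_1) \cdot M = m$, the Hodge index theorem gives
$0 \leq 4M^2 \leq m^2$. Also $M^2 \equiv m \pmod 2$. This leaves the following
possibilities:
\[
\begin{array}{c|cccccc}
(m, M^2) & (0,0) & (2,0) & (3,1) & (4,0) & (4,2) & (4,4)\\ \hline
27 - 6m + M^2 & 27 & 15 & 10 & 3 & 5 & 7
\end{array}
\]
By \eqref{E:second}, the number in the second row is at least $na(a+6)$. The
latter equals $7n$, $16n$, $27n$ for $a = 1, 2, 3$, and exceeds 27 for
$a \geq 4$.

\case{Case 1.}{$m = 0$.}
Then $M = 0$, so $|\scd|$ has a single member, which is $W$. Its degree is
$an$, and $na(a+6) \leq 27$ forces $an \leq 3$. This is (i).

\case{Case 2.}{$m > 0$.}
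The table shows that $a = 1$, that $(m, M^2)$ is $(2,0)$, $(3,1)$ or $(4,4)$,
and that $n = 1$ in the last two cases. In the first case, $H - M$ has square
$-1$ and degree 1, so it is effective. Then $0 \leq L \cdot (H - M) = 1 - n$,
and $n = 1$ again.

By Lemma~\ref{L:zariski}, $X$ is nonsingular and $F_1$ is a line. A general
$C \in |M|$ is nonsingular and disjoint from this line. By adjunction, its
degree and arithmetic genus are $(2,0)$, $(3,0)$ or $(4,1)$. It is connected:
in the first case because two skew lines have arithmetic genus $-1$, and in
the other two because $M^2 > 0$. So $C$ is a conic, a twisted cubic or an
elliptic quartic, and an elliptic quartic is the complete intersection of two
quadrics. This is (ii).
\end{proof}

\section{Globally generated vector bundles}\label{S:ggvb}

Throughout this section, $E$ is a bundle of rank $r$ satisfying the hypotheses
of Theorem~\ref{T:main}, and $a = c_1 - 3 \geq 1$. We fix a non-zero section
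$\sigma$ of $E(-a)$ and denote its zero scheme by $W$. The condition
$\tH^0(E(-a-1)) = 0$ implies that $r \geq 2$ and that $\dim W \leq 1$. Put
$A = \sco_\p(a) \oplus (r-1)\sco_\p$.

We use Bertini's theorem in the following form (see Kleiman \cite{kl}).
\emph{Let $G$ be a vector bundle of rank $g$ on a nonsingular variety $U$,
generated by a finite dimensional space of sections. For the morphism
$n\sco_U \ra G$ given by $n$ general elements of this space and for
$j \leq \min(n,g)$, the locus where the rank equals $j$, with its
determinantal scheme structure, is empty or nonsingular of codimension
$(n-j)(g-j)$.}

\begin{lemma}\label{L:surface}
There are a cubic surface $X \supseteq W$, nonsingular outside $W$, a line
bundle $\scd$ on $X$, and exact sequences
\begin{gather}
0 \lra A \overset{\phi}{\lra} E \lra \scd^{-1}(3) \lra 0\, , \label{E:phi}\\
0 \lra E^\vee \overset{\phi^\vee}{\lra} A^\vee
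\xra{(y,\, z_1, \ldots ,\, z_{r-1})} \scd \lra 0\, , \label{E:dual}
\end{gather}
where the first component of $\phi$ is $\sigma$. The sections
$z_1, \ldots , z_{r-1}$ form a basis of $\tH^0(\scd)$, the base scheme of
$|\scd|$ is $W$, and $y \in \tH^0(\scd(a))$ vanishes at no point of $W$.
\end{lemma}

\begin{proof}
Let $\phi$ be given by $\sigma$ and by $r-1$ general sections of $E$. Apply
Bertini's theorem to $E$ on the strata of a decomposition of
$W_{\mathrm{red}}$ into nonsingular curves and points. Dependence has
codimension 2, so the $r-1$ sections are independent at every point of $W$.
Next, apply it to the bundle $E/\sco_\p(a)$, of rank $r-1$, on
$\piii \setminus W$. Corank 2 has codimension 4, so $\phi$ has corank at most
1 there, and $\det \phi$ defines there a nonsingular divisor.

Now $f = \det \phi$ is a non-zero form of degree $c_1 - a = 3$. Let $X$ be the
surface $f = 0$. Since $\phi$ has corank at most 1 everywhere, it is given in
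suitable local bases by the diagonal matrix with entries $1, \ldots , 1, f$.
Hence $\scl = \Cok \phi$ is a line bundle on $X$. Dualizing, we get
\eqref{E:dual} with
$\scd = \mathscr{E}xt^1(\scl, \sco_\p) \simeq \scl^{-1}(3)$.

As $\tH^0(E^\vee) = \tH^1(E^\vee) = 0$, the map
$\tH^0(A^\vee) \ra \tH^0(\scd)$ is bijective, and as $a \geq 1$, this says
that the $z_i$ form a basis of $\tH^0(\scd)$. By \eqref{E:dual}, the cokernel
of $(z_1, \ldots , z_{r-1}) : (r-1)\sco_\p \ra \scd$ is isomorphic to the
cokernel of $\sigma^\vee : E^\vee \ra \sco_\p(-a)$, which is $\sco_W(-a)$. So
$W$ is the base scheme of $|\scd|$. At the points of $W$, the bundle $\scd$
must then be generated by $y$.
\end{proof}

The next lemma recovers $E$ in the situation of Prop.~\ref{P:system}(ii). Let
$\ell$ and $C$ be the line and the curve occurring there, and choose
coordinates such that $\ell = \{x_0 = x_1 = 0\}$. There is a resolution
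$0 \ra B_1 \ra B_0 \ra \sci_C(3) \ra 0$, whose terms are
\[
\begin{array}{c|c|c}
C & B_0 & B_1\\ \hline
\text{conic} & \sco_\p(2) \oplus \sco_\p(1) & \sco_\p\\
\text{twisted cubic} & 3\sco_\p(1) & 2\sco_\p\\
\text{elliptic quartic} & 2\sco_\p(1) & \sco_\p(-1)
\end{array}
\]
Because $\ell \cap C = \emptyset$, the forms $x_0$, $x_1$ and the equations of
$C$ define an epimorphism
\[
p = (p_\ell, p_C) : 2\sco_\p(2) \oplus B_0 \lra \sco_\p(3)\, .
\]
Let $K$ be its kernel.

\begin{lemma}\label{L:monad}
If $(X, \scd)$ is as in Prop.~\ref{P:system}\emph{(ii)} then there is an exact
sequence
\[
0 \lra B_1 \xra{\binom{s'}{u}} K \oplus (r-2)\sco_\p \lra E \lra 0
\]
in which $u^\vee$ induces an isomorphism
$\tH^0((r-2)\sco_\p) \ra \tH^0(B_1^\vee)$.
\end{lemma}

\begin{proof}
Put $Z = \ell \cup C \in |\scd|$. The equation of $X$ gives an exact sequence
\[
0 \lra \sco_\p \lra \sci_Z(3) \lra \scd^{-1}(3) \lra 0\, .
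\]
Since $\Ext^1(E, \sco_\p) = \tH^1(E^\vee) = 0$, the epimorphism in
\eqref{E:phi} lifts to a morphism $\psi : E \ra \sci_Z(3)$. The induced
morphism $A \ra \sco_\p$ is non-zero, for otherwise $\psi$ would factor
through the torsion sheaf $\scd^{-1}(3)$ and would vanish. It is therefore a
projection onto a trivial summand of $A$, and we obtain an exact sequence
\[
0 \lra \sco_\p(1) \oplus (r-2)\sco_\p \lra E \overset{\psi}{\lra}
\sci_Z(3) \lra 0\, .
\]
On the other hand, $p_\ell$ maps $K$ onto $(\sci_\ell \cap \sci_C)(3)$, with
kernel $\Ker p_\ell \oplus \Ker p_C$:
\[
0 \lra \sco_\p(1) \oplus B_1 \lra K \lra \sci_Z(3) \lra 0\, .
\]
The sequence
$0 \ra \sco_\p(-3) \ra 2\sco_\p(-2) \oplus B_0^\vee \ra K^\vee \ra 0$ shows
that $\tH^0(K^\vee) = 0$ and that $\tH^1(K^\vee(t)) = 0$ for all $t$. Hence
$K \ra \sci_Z(3)$ lifts to $E$, and the last two displayed sequences combine
to
\[
0 \lra \sco_\p(1) \oplus B_1 \lra K \oplus \sco_\p(1) \oplus (r-2)\sco_\p
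\lra E \lra 0\, .
\]
As $E$ is locally free, the left morphism is injective on every fibre. Its
component $\sco_\p(1) \ra K$ vanishes along $\ell$, and its component
$\sco_\p(1) \ra (r-2)\sco_\p$ is zero. So its component
$\sco_\p(1) \ra \sco_\p(1)$ is an isomorphism, and these two summands can be
cancelled. This gives the sequence in the statement. The assertion about $u$
follows by dualizing it, since
$\tH^0(K^\vee) = \tH^0(E^\vee) = \tH^1(E^\vee) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take $X$ and $\scd$ as in Lemma~\ref{L:surface}.

\case{Case 1.}{$W = \emptyset$.}
Then $X$ is nonsingular and $\scd$ is globally generated. By
Lemma~\ref{L:mult}, $y = \sum g_iz_i$ with $g_i \in S_a$. By \eqref{E:dual},
the morphism $(1, -g_1, \ldots , -g_{r-1}) : \sco_\p(-a) \ra A^\vee$ takes
values in $E^\vee$, and it is a right inverse of $\sigma^\vee$. So
$E \simeq \sco_\p(a) \oplus F$. The bundle $F$ is a quotient of $E$, hence
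globally generated, and $c_1(F) = 3$. This is item (i).

\vskip2mm

If $W \neq \emptyset$, then (H1) and (H2) hold by Lemma~\ref{L:surface}, and
(H3) holds because $\scd^{-1}(3)$ is a quotient of $E$. So
Prop.~\ref{P:system} applies.

\case{Case 2.}{$(X, \scd)$ is as in Prop.~\ref{P:system}\emph{(i)}.}
Here $r = 1 + \h^0(\scd) = 2$. The bundle $E(-a)$ has Chern classes $3-a$ and
$\deg W$. It has a non-zero section, while $E(-a-1)$ has none.

Let $a = 1$ and put $F = E(-2)$. Then $c_1(F) = 0$, $c_2(F) = \deg W - 1$,
$\tH^0(F) = 0$, and $\tH^1(F(-2)) = \tH^1(E^\vee) = 0$. The Koszul sequence
$0 \ra \sco_\p(-1) \ra F \ra \sci_W(1) \ra 0$ shows that $W$ lies in no plane,
so $\deg W$ is 2 or 3. Hence $F$ is a 1-instanton or a 2-instanton. This is
item (ii).

If $a = 2$ then $\deg W = 2$, and $F = E(-3)$ has $c_1(F) = -1$, $c_2(F) = 2$
and $\tH^0(F) = 0$. It is stable, which is item (vi).

If $a = 3$ then $\deg W = 3$, and $F = E(-3)$ has $c_1(F) = 0$, $c_2(F) = 3$,
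$\tH^0(F) \neq 0$ and $\tH^0(F(-1)) = 0$. It is strictly semistable, which is
item (vii).

\case{Case 3.}{$(X, \scd)$ is as in Prop.~\ref{P:system}\emph{(ii)}.}
Here $c_1 = 4$ and we use Lemma~\ref{L:monad}. If $B_1$ is trivial then $u$ is
an isomorphism, and $E \simeq K$. Composing $p$ with an automorphism of
$2\sco_\p(2) \oplus B_0$, we can change the quadrics among its components by
arbitrary multiples of its linear components. Note also that
\[
K|_\ell \simeq 2\sco_\ell(2) \oplus K'\, , \quad \text{where} \quad
K' = \Ker\bigl(B_0|_\ell \ra \sco_\ell(3)\bigr)\, .
\]

\case{Subcase 3.1.}{$C$ is a conic.}
The components of $p$ are three linear forms and a quadric, without common
zero. We may take the linear forms to be $x_0, x_1, x_2$ and then reduce the
quadric to $x_3^2$. This is item (iii).

\case{Subcase 3.2.}{$C$ is a twisted cubic.}
Since $E \simeq K$, the bundle $K'$ is globally generated. It has degree 0, so
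it is trivial and $\tH^0(K'(-1)) = 0$. This means that the three quadrics in
$p$ restrict to a basis of $\tH^0(\sco_\ell(2))$. They can thus be reduced to
$x_2^2, x_2x_3, x_3^2$. This is item (iv).

\case{Subcase 3.3.}{$C$ is an elliptic quartic.}
The two quadrics in $p$ define a double cover $\ell \ra \p^1$. It has two
ramification points, so in suitable coordinates we can reduce $p$ to
$(x_0, x_1, x_2^2, x_3^2)$. By Lemma~\ref{L:monad}, $r - 2 = 4$ and, in a
suitable basis of $4\sco_\p$, $u = (x_0, x_1, x_2, x_3)^{\mathrm t}$.

The section $s' \in \tH^0(K(1))$ is a relation of degree 4 among the members
of the regular sequence $x_0, x_1, x_2^2, x_3^2$. All their Koszul relations
have degree at most 3, except $s = (0, 0, -x_3^2, x_2^2)^{\mathrm t}$. Hence
$s' = \lambda s + \tau \circ u$, with $\lambda \in k$ and
$\tau : 4\sco_\p \ra K$. An automorphism of $K \oplus 4\sco_\p$ removes the
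term $\tau \circ u$. If $\lambda$ were 0, then $K$ would be a direct summand
of $E$. This is impossible, because $K' \simeq \sco_\ell(-1)$ is not globally
generated. Rescaling $K$, we get $s' = s$, and $E$ is the cohomology of the
monad in item (v).
\end{proof}

\end{document}
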